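\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,right=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notn*}{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bt}{{\boldsymbol\theta}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Aone}{\mathbb{A}^1}
\newcommand{\Gm}{\mathbb{G}_m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GL}{GL}
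\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\pdeg}{parhdeg}

\title[A short construction of the logahoric moduli space]{A short construction of the moduli space of logahoric Higgs torsors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kydonakis, Sun and Zhao showed that, for a connected complex reductive group, semistable logahoric Higgs torsors of a fixed type have a quasi-projective moduli space. We derive this theorem, with its description of the points and of the stable locus, from the moduli space of Higgs vector bundles on a curve by means of one affine morphism. The two notions of semistability are compared directly, using a covariant whose highest weight is as low as possible relative to its degree.
\end{abstract}

\maketitle

\section{Introduction}

Moduli spaces of principal bundles on a curve go back to the thesis of Ramanathan \cite{Ram}, who built them from the parameter spaces of vector bundles. Higgs fields on vector bundles were brought into geometric invariant theory by Nitsure \cite{Nit} and Simpson \cite{Sim}. On a curve with marked points, the work of Boalch \cite{Bo} and of Balaji and Seshadri \cite{BS} showed that the proper analogues of parabolic bundles for a general group are torsors under parahoric group schemes. Kydonakis, Sun and Zhao \cite{KSZ} equipped these torsors with logarithmic Higgs fields and constructed the moduli space of the resulting \emph{logahoric Higgs torsors}. The purpose of this article is to give a simpler proof of their theorem.

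\subsection{Background}
The construction in \cite{KSZ} first passes to equivariant bundles on a Galois cover. It then uses the moduli theory of $\Lambda$-modules on Deligne--Mumford stacks for the adjoint bundle, and returns from $\GL(\fg)$ to $G$ in five steps, the last of which is a lift along an isogeny. For the semistability of the adjoint bundle it refers to the argument of Ramanathan.

Two other approaches are now available. R\'ega constructed good moduli spaces of parahoric Higgs torsors in the framework of Alper, Halpern-Leistner and Heinloth \cite{AHH}, and Roth identified their points by developing a Jordan--H\"older theory for complementary polyhedra; see \cite{Roth} for both. In the absence of parahoric structure, Fernandez Herrero and Zhang \cite{FHZ} obtained quasi-projective moduli spaces by changing the group along closed immersions and isogenies. Su \cite[Appendix B]{Su} passes from their spaces to equivariant ones by proving that the forgetful map is finite.

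The central difficulty in any reduction to vector bundles is that the associated bundles of a semistable object must be shown to be semistable. Algebraic proofs rest on the instability theory of Bogomolov \cite{Bog}, Kempf \cite{Kem} and Ramanan--Ramanathan \cite{RR}. This theory was extended to Higgs fields by Balaji and Parameswaran \cite{BP}, whose argument is generalized in \cite{FHZ}.

\subsection{Results}
Let $X$ be a smooth projective curve with a reduced divisor $D$, let $G$ be a connected complex reductive group, and let $\bt$ be a collection of rational weights on $D$. We prove \cite[Theorem 6.1]{KSZ}:

\begin{thm}[Theorem \ref{main}]
The $R$-semistable logahoric $\cG_\bt$-Higgs torsors of type $\mu$ have a quasi-projective moduli space. Its geometric points are the $S$-equivalence classes, and an open subset parameterizes the isomorphism classes of $R$-stable objects.
\end{thm}

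A logahoric Higgs torsor $(E,\varphi)$ gives a $G$-Higgs bundle $(F,\phi)$ on a cyclic cover $Y\to X$ of degree $d$. Choose generators $\nu_1,\dots,\nu_m$ of the monoid of dominant weights, and let $V_1,\dots,V_m$ be the corresponding irreducible modules.

\begin{thm}[Theorem \ref{compare}]
The pair $(E,\varphi)$ is $R$-semistable of type $\mu$ if and only if each $F(V_i)$ is a semistable Higgs vector bundle of slope $d\langle\mu,\nu_i\rangle$.
\end{thm}

The second condition does not involve the Galois group, so no theory of sheaves on stacks is needed. The module $\bigoplus V_i$ is faithful, so no isogeny occurs. The assignment $(E,\varphi)\mapsto(F(V_i))_i$ is an affine morphism of parameter spaces, and the moduli space is the relative spectrum of an algebra of invariants.

The main simplification is in the proof of Theorem \ref{compare}. As in \cite{Bog,BP}, we send a destabilizing line into a cone of highest weight vectors by an equivariant polynomial map. We find this map by minimizing a linear function over finitely many generators of the algebra of covariants (Lemma \ref{cov}). The map is defined over $\CC$, and so it automatically respects both the Higgs field and the Galois action. Optimal one-parameter subgroups, canonical reductions of principal bundles and the tensor product theorem are not used.

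Several ingredients are taken from earlier work. The statement of Lemma \ref{cov} is a form of Bogomolov's theorem, and its proof was suggested by the description of moment polytopes through covariants, due to Mumford and Brion \cite{Bri}. The passage to a cover follows \cite{BS}; see also \cite{DH,PR}. Lifting a quotient along an affine morphism is Ramanathan's device, and its use with a faithful representation appears in \cite{Sim,FHZ}. Lemma \ref{rees} is a version of the Rees construction in \cite{Hei,Roth}. We prove all of these in the form needed. Besides standard facts on group schemes and affine quotients, we quote only the theorem of Nitsure and Simpson on vector bundles. From \cite{KSZ} we take only definitions, two of which are made precise in Remarks \ref{extended} and \ref{translates}.

\subsection{Applications}
The proof works in every genus, for all rational weights, and with any line bundle in place of $K_X(D)$. When all weights vanish, it constructs the moduli space of twisted principal Higgs bundles, and \S\ref{sec:cov}--\ref{sec:equiv} give a short proof that their associated bundles for irreducible representations are semistable.

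\begin{notn*}
As in \cite{KSZ}, a torsor, its Higgs field and a reduction are written $E,\varphi,\varsigma$ on $X$, and $F,\phi,\sigma$ on $Y$. Characters are written additively. Parameter schemes are of finite type over $\CC$; this is harmless, since all data are of finite presentation. We argue with $\CC$-points. The arguments are the same over any algebraically closed extension of $\CC$, and the constructions commute with such extensions.
\end{notn*}

\section{Logahoric Higgs Torsors and Equivariant Higgs Bundles}

In this section we define the objects and their reductions, and transfer both to a cyclic cover.

\subsection{Logahoric Higgs Torsors}
Let $X$ be a connected smooth projective curve over $\CC$, let $D$ be a reduced effective divisor, and let $L$ be a line bundle. The logarithmic case is $L=K_X(D)$. Let $G$ be a connected reductive group with center $Z(G)$, and put $\mathfrak z=\Lie Z(G)$. Fix a maximal torus $T$, with cocharacter lattice $Y(T)$ and root groups $U_r$, and fix weights $\bt=(\theta_x)_{x\in D}$ in $Y(T)\otimes\QQ$.

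Let $z$ be a local coordinate at a point of $D$, and put $A=\CC[[z]]$ and $K=\CC((z))$. A weight $\theta$ defines the parahoric group
\[
G_\theta=\big\langle\, T(A),\ U_r(z^{\lceil -r(\theta)\rceil}A)\ \text{for all roots } r\,\big\rangle\subset G(K).
\]
Let $\cG_\bt$ be the smooth affine group scheme over $X$ that equals $G$ over $X\setminus D$ and whose group of $A$-points at $x\in D$ is $G_{\theta_x}$. These conditions determine it \cite[II, 1.7]{BT}. It contains $T\times X$.

\begin{defn}
A \emph{logahoric $\cG_\bt$-Higgs torsor} $(E,\varphi)$ consists of a $\cG_\bt$-torsor $E$ on $X$ and a section $\varphi$ of $E(\fg)\otimes L$, where $E(\fg)$ is the twist of $\Lie\cG_\bt$ by $E$. A \emph{family} over $S$ is the same datum on $X\times S$.
\end{defn}

All parabolic subgroups will contain $T$, and $G$ itself counts as one. Each has the form
\[
P=P(\lambda)=\{g:\ \textstyle\lim_{t\to0}\lambda(t)g\lambda(t)^{-1}\text{ exists}\},\qquad\lambda\in Y(T),
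\]
and the centralizer $M$ of $\lambda$ is a Levi subgroup. The same limit condition defines a smooth closed subgroup scheme $\cP_\bt\subset\cG_\bt$ \cite[2.1.8]{CGP}, the closure of $P\times(X\setminus D)$. Characters of $P$ extend to $\cP_\bt$.

For $n=(n_x)\in N_G(T)^D$ put $n\bt=(n_x\theta_x)$. We have $n_xG_{\theta_x}n_x^{-1}=G_{n_x\theta_x}$. Hence replacing each frame $e$ on the formal disc at $x$ by $en_x^{-1}$ identifies $\cG_\bt$-torsors with $\cG_{n\bt}$-torsors, and changes nothing over $X\setminus D$. This operation is a twist by a fixed bitorsor, so it applies to families as well.

\begin{defn}\label{reduction}
A \emph{reduction} $\varsigma$ of $(E,\varphi)$ to $P$ is a choice of $n$ together with a reduction $E_\varsigma$ of $E$ to $\cP_{n\bt}$, such that $\varphi$ lies in $E_\varsigma(\mathfrak p)\otimes L$. For a character $\chi$ of $P$, the \emph{parahoric degree} is
\[
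\pdeg E(\varsigma,\chi)=\deg\chi_*E_\varsigma+\sum_{x\in D}\langle n_x\theta_x,\chi\rangle .
\]
\end{defn}

If $P=P(\lambda)$, the homomorphisms $p\mapsto\lambda(t)p\lambda(t)^{-1}$ from $\cP_{n\bt}$ to $\cG_{n\bt}$ are defined for all $t\in\Aone$. Extending $(E_\varsigma,\varphi)$ along them gives the \emph{Rees family} of $\varsigma$ over $\Aone$. Its members with $t\ne0$ are isomorphic to $(E,\varphi)$. Its member at $t=0$ is induced from the Levi quotient of $(E_\varsigma,\varphi)$, and is denoted by $\gr_\varsigma(E,\varphi)$.

\subsection{Equivariant Higgs Bundles}
Choose $d\geq1$ with $d\theta_x\in Y(T)$ for all $x$. Adding points of weight zero to $D$, with $L$ kept fixed, changes none of the above. We may therefore assume that $\deg D$ is a positive multiple of $d$. A $d$-th root of $\cO_X(D)$ then gives a connected cyclic cover $\pi:Y\to X$ of degree $d$, \'etale over $X\setminus D$, with a single point $y_x$ over each $x\in D$. Let $\Gamma=\langle\gamma\rangle$ be its Galois group.

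\begin{defn}
An \emph{equivariant Higgs bundle} $(F,\phi)$ is a $\Gamma$-equivariant $G$-bundle $F$ on $Y$ with an invariant section $\phi$ of $F(\fg)\otimes\pi^*L$. A \emph{reduction} $\sigma$ of $(F,\phi)$ to $P$ is a $\Gamma$-invariant $P$-subbundle $F_\sigma\subset F$ such that $\phi$ lies in $F_\sigma(\mathfrak p)\otimes\pi^*L$. Its Rees family is defined as above.
\end{defn}

Consider the equivariant $T$-bundle whose line bundle for a character $\chi$ is
\begin{equation}\label{model}
\cO_Y\Big(\sum_{x\in D}d\langle\theta_x,\chi\rangle\,y_x\Big),
\end{equation}
and let $F_\bt$ be the induced $G$-bundle. For an equivariant $G$-bundle $F$ on $Y\times S$, put
\[
I(F)=\big(\pi_*\,\underline{\mathrm{Isom}}(F_\bt,F)\big)^\Gamma ,\qquad\cG^+_\bt=I(F_\bt).
\]
Weil restriction along $\pi$ and passage to $\Gamma$-fixed points preserve smoothness, affineness and open immersions \cite[7.6]{BLR}, \cite[\S3]{Edi}. Thus $I(F)$ is smooth and affine over $X\times S$, and $\cG_\bt^+$ is a smooth affine group scheme over $X$, equal to $G$ over $X\setminus D$.

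\begin{lem}\label{component}
The group scheme $\cG_\bt$ is the fiberwise identity component of $\cG^+_\bt$.
\end{lem}

\begin{proof}
The identity component is the complement of a Cartier divisor in $\cG_\bt^+$, so it is smooth and affine over $X$. It remains to compute its $A$-points at $x\in D$.

The big cell $\prod_{r<0}U_r\times T\times\prod_{r>0}U_r$ is stable under conjugation by $T$, so it gives an open subscheme $\Omega\subset\cG^+_\bt$. This is the product of $T$ and the invariant direct images of the line bundles \eqref{model} for the roots $\chi=r$. Hence $\Omega$ has connected fibers, and $\Omega(A)$ is the product of $T(A)$ and the groups $U_r(z^{\lceil-r(\theta_x)\rceil}A)$. So $\Omega(A)$ lies in the identity component and generates $G_{\theta_x}$. Conversely, let $g$ be an $A$-point of the identity component. The open sets $\Omega$ and $g\Omega$ meet in the special fiber, so by Hensel's lemma they have a common $A$-point. Thus $g\in G_{\theta_x}$.
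\end{proof}

\subsection{Correspondence}
By Lemma \ref{component}, $\pi^*\cG_\bt$ acts on $F_\bt$. A $\cG_\bt$-torsor $E$ therefore gives an equivariant bundle
\[
F=\pi^*E\times^{\pi^*\cG_\bt}F_\bt .
\]
Twisting the equality $\Lie\cG_\bt=(\pi_*F_\bt(\fg))^\Gamma$ gives $E(\fg)=(\pi_*F(\fg))^\Gamma$. By the projection formula, Higgs fields $\varphi$ on $E$ correspond bijectively to invariant Higgs fields $\phi$ on $F$, also in families. We call $(F,\phi)$ the \emph{image} of $(E,\varphi)$. A \emph{lift} of $(F,\phi)$ is a pair $(E,\varphi)$ together with an isomorphism of its image with $(F,\phi)$.

\begin{prop}\label{corr}
\leavevmode
\begin{enumerate}
\item For a family $(F,\phi)$ over $S$, the functor of lifts is represented by a finite \'etale $S$-scheme, possibly with empty fibers.
\item A reduction $\varsigma$ of $(E,\varphi)$ to $P$ induces a reduction $\sigma$ of its image $(F,\phi)$, and every $\sigma$ arises in this way. The image of the Rees family of $\varsigma$ is that of $\sigma$, and
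\[
\deg\chi_*F_\sigma=d\cdot\pdeg E(\varsigma,\chi).
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) The group $\cG^+_\bt$ acts simply transitively on the local sections of $I(F)$ wherever these exist. Hence $F$ is a twist of $F_\bt$ by a $\cG_\bt^+$-torsor exactly when the smooth map $I(F)\to X\times S$ is surjective, and the torsor is then $I(F)$.

Surjectivity is automatic over $X\setminus D$. The fiber over $(x,s)$ is nonempty exactly when $\gamma$ acts by the same conjugacy class of $G$ on the fiber of $F$ at $(y_x,s)$ and on that of $F_\bt$ at $y_x$. Indeed, an equivariant isomorphism at $y_x$ extends to $\pi^{-1}(x)$ order by order: at each order the extensions form an affine space, on which the finite group $\Gamma$ has a fixed point. The elements of $G$ of order dividing $d$ form finitely many conjugacy classes, all closed. So the condition holds on an open and closed subscheme $S'\subset S$.

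Over $S'$, a lift is a reduction of $I(F)$ to $\cG_\bt$. By Lemma \ref{component}, such a reduction is obtained by keeping one connected component of each fiber over $D\times S'$ and deleting the others. It is thus a section, for each $x\in D$, of the finite \'etale $S'$-scheme $I(F)|_{x\times S'}/(\cG_\bt)_x$.

(2) Write $z=w^d$. A frame $e$ of $E$ at $x$ gives the frame $e\,w^{-d\theta_x}$ of $F$ at $y_x$. Since $en_x^{-1}w^{-dn_x\theta_x}=e\,w^{-d\theta_x}n_x^{-1}$, replacing $\bt$ by $n\bt$ does not change $F$. So we may assume that $\varsigma$ has $n=1$. Let $F_\sigma$ be the twist by $\pi^*E_\varsigma$ of the $P$-bundle induced from \eqref{model}. Then $\chi_*F_\sigma$ is the tensor product of $\pi^*\chi_*E_\varsigma$ with \eqref{model}, which gives the degree. The Rees families correspond because $\lambda(t)$ commutes with $w^{d\theta_x}$. On both sides, compatibility with the Higgs field can be checked away from $D$, where the two conditions agree.

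Conversely, a reduction $\sigma$ descends to $X\setminus D$. In a frame of $E$ at $x\in D$ it gives a point of $G(K)/P(K)$. We have the Iwasawa decomposition $G(K)=G_{\theta_x}N_G(T)P(K)$ \cite[I, 7.3.1]{BT}, so in a suitable frame $e$ this point is $n_x^{-1}P(K)$ with $n_x\in N_G(T)$. The frames $en_x^{-1}$ extend the reduction across $D$ to a reduction to $\cP_{n\bt}$. This induces $\sigma$ generically, hence everywhere.
\end{proof}

\begin{rem}\label{extended}
In \cite[\S2.1]{KSZ} the group $G_\theta$ is also described as the set of $g\in G(K)$ for which $z^\theta gz^{-\theta}$ has a limit at $0$. That set is $\cG^+_\bt(A)$, which can be larger, for instance when $G=\mathrm{PGL}_2$ and $r(\theta)=1/2$. Our proof covers this convention too: replace $\cG_\bt$ by $\cG_\bt^+$ throughout, and omit the last step in the proof of (1).
\end{rem}

\section{Stability Conditions}

In this section we recall $R$-stability and express $R$-semistability in terms of vector bundles on $Y$.

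\subsection{$R$-stability and $S$-equivalence}
A character $\chi$ of $P$ is \emph{dominant} if it is dominant for a Borel subgroup between $T$ and $P$. It is \emph{anti-dominant} if $-\chi$ is dominant.

\begin{defn}[{\cite[\S4.1, \S5.3]{KSZ}}]
The pair $(E,\varphi)$ is \emph{$R$-semistable} if $\pdeg E(\varsigma,\chi)\geq0$ whenever $\varsigma$ is a reduction to a proper parabolic subgroup $P$ and $\chi\neq0$ is an anti-dominant character of $P$ trivial on $Z(G)$. It is \emph{$R$-stable} if all these inequalities are strict. Its \emph{type} is the element $\mu\in\mathfrak z$ such that $\langle\mu,\chi\rangle$ is the parahoric degree of $E$ for each character $\chi$ of $G$.
\end{defn}

\begin{rem}\label{translates}
The formulas in \cite[\S4.1]{KSZ} are written with $n=1$. The translates in Definition \ref{reduction} are implicit there, since all invariant reductions on the cover are tested \cite[\S4.3]{KSZ}. They cannot be omitted. For $\GL_2$ with the weight $(\frac14,-\frac14)$ at two points, $E$ is a rank two bundle with a marked line in two fibers, and $n=1$ tests only the subbundles through both lines or neither. Take $E=N\oplus N^{-1}$ with $\deg N\gg0$ and $N$ through exactly one line, and take $0\neq\varphi:N^{-1}\to N\otimes L(-D)$. Then every $(E,t\varphi)$ would count as stable, although the isomorphism class jumps at $t=0$.
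\end{rem}

For $(E,\varphi)$ of type $\mu$, put
\[
\delta(\varsigma,\chi)=\pdeg E(\varsigma,\chi)-\langle\mu,\chi\rangle .
\]
This is additive in $\chi$, vanishes on characters of $G$, and equals the parahoric degree on characters trivial on $Z(G)$. Every character of $P$ has a positive multiple that is a sum of characters of these two kinds. By Proposition \ref{corr}(2), a pair $(E,\varphi)$ is therefore $R$-semistable of type $\mu$ if and only if
\begin{equation}\label{ss}
\deg\chi_*F_\sigma\leq d\langle\mu,\chi\rangle\quad\text{for all reductions $\sigma$ of $(F,\phi)$ and all dominant $\chi$.}
\end{equation}
The case $P=G$, in which both $\chi$ and $-\chi$ are dominant, expresses the type.

\begin{defn}
A reduction $\varsigma$ of an $R$-semistable pair is \emph{admissible} if $\delta(\varsigma,\chi)=0$ for all characters $\chi$ of $P$. \emph{$S$-equivalence} is the equivalence relation generated by isomorphism and by $(E,\varphi)\sim\gr_\varsigma(E,\varphi)$ for admissible $\varsigma$.
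\end{defn}

Lemma \ref{admissible} below shows that $\gr_\varsigma(E,\varphi)$ is again $R$-semistable. One often defines $S$-equivalence using only the Jordan--H\"older reductions, which are the admissible ones that cannot be refined \cite{Ram,Roth}. The relation is the same, since refining an admissible $\varsigma$ gives Jordan--H\"older reductions of $(E,\varphi)$ and of $\gr_\varsigma(E,\varphi)$ with the same graded object.

\subsection{Covariants}\label{sec:cov}
Fix a Borel subgroup $B\supset T$ with unipotent radical $U$. Let $V_\nu$ be the irreducible $G$-module of highest weight $\nu$, and let $P_\nu$ be the stabilizer of its highest weight line. Let $C_\nu\subset V_\nu$ be the closed cone over $G/P_\nu\subset\mathbb P(V_\nu)$. Fix generators $\nu_1,\dots,\nu_m$ of the monoid of dominant weights, and put $V_i=V_{\nu_i}$.

A \emph{covariant of type $(k,\nu)$} on a $G$-module $V$ is an equivariant polynomial map $V\to V_\nu$ that is homogeneous of degree $k$.

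\begin{lem}\label{cov}
Let $V$ be a finite-dimensional $G$-module, and let $\Sigma\subset V$ be a subset containing a nonzero vector. Then there is a covariant $f:V\to V_\nu$ of positive degree such that $f|_\Sigma\neq0$ and $f(\Sigma)\subset C_\nu$.
\end{lem}

\begin{proof}
Let $h(\nu)$ be the pairing of $\nu$ with the sum of the positive coroots. Call $h(\nu)/k$ the \emph{height} of a covariant of type $(k,\nu)$ with $k\geq1$. We claim that among such covariants with $f|_\Sigma\neq0$ there is one of least height.

Such covariants exist, because we can project onto a suitable irreducible summand of $V$. The algebra $\CC[G/U]=\bigoplus_\nu V_\nu$ is generated by $V_1,\dots,V_m$. By Hilbert's theorem the algebra of covariants $(\CC[V]\otimes\CC[G/U])^G$ is finitely generated. It is graded by type and its part of degree zero is $\CC$, so we may take as generators finitely many covariants of positive degree. If a covariant is nonzero at $v\in\Sigma$, then so is some monomial of the same type in the generators, and so is each factor of that monomial. The height of a product is a weighted average of the heights of its factors. The least height is therefore attained by a generator.

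Let $f$, of type $(k,\nu)$, have least height. For $j\geq1$, the module $V_\nu^{\otimes j}$ is the sum of one copy of $V_{j\nu}$, spanned by the tensors $c^{\otimes j}$ with $c\in C_\nu$, and of modules $V_\eta$ with $h(\eta)<jh(\nu)$. The component of $f^{\otimes j}$ in such a $V_\eta$ is a covariant of type $(jk,\eta)$. Its height is smaller than that of $f$, so it vanishes on $\Sigma$. Thus, for $v\in\Sigma$, the tensor $f(v)^{\otimes j}$ is a linear combination of the $c^{\otimes j}$. Every form of degree $j$ that vanishes on $C_\nu$ then vanishes at $f(v)$. Since $j$ is arbitrary and $C_\nu$ is a closed cone, $f(v)\in C_\nu$.
\end{proof}

\subsection{Equivalence of Stability Conditions}\label{sec:equiv}
A \emph{Higgs vector bundle} on $Y$ is a vector bundle $\cV$ with a map $\cV\to\cV\otimes\pi^*L$. It is \emph{semistable} if no subbundle preserved by this map has slope greater than that of $\cV$. For an equivariant Higgs bundle $(F,\phi)$, each $G$-module $V$ gives a Higgs vector bundle $F(V)$. Each $G$-linear map gives a $\Gamma$-equivariant morphism of Higgs vector bundles.

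\begin{thm}\label{compare}
Let $(E,\varphi)$ be a logahoric Higgs torsor with image $(F,\phi)$, and let $\mu\in\mathfrak z$. Then $(E,\varphi)$ is $R$-semistable of type $\mu$ if and only if $F(V_i)$ is semistable of slope $d\langle\mu,\nu_i\rangle$ for $i=1,\dots,m$.
\end{thm}

\begin{proof}
Assume \eqref{ss}. The central element $\mu$ acts on $V_i$ by the scalar $c=\langle\mu,\nu_i\rangle$. Applying \eqref{ss} to the characters $\pm\det V_i$ of $G$, we see that $F(V_i)$ has slope $dc$.

Let $W\subset F(V_i)$ be the largest $\phi$-invariant subbundle of maximal slope, and let $s$ be its rank. It is unique, hence $\Gamma$-invariant. Put $V=\bigwedge^sV_i$. The line subbundle $\ell=\det W\subset F(V)$ is invariant under $\phi$ and $\Gamma$. Let $\Sigma\subset V$ be the set of vectors that represent a point of $\ell$ in some frame of $F$, and let $f$, of type $(k,\nu)$, be given by Lemma \ref{cov}.

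Polarizing $f$ gives a nonzero $G$-linear map $V^{\otimes k}\to V_\nu$. Comparing the actions of $\mu$ on the two sides, we get $\langle\mu,\nu\rangle=ksc$. The induced map $\ell^{\otimes k}\to F(V_\nu)$ is nonzero because $f|_\Sigma\ne0$. The saturation $\ell'$ of its image is a line subbundle invariant under $\phi$ and $\Gamma$. Since $f(\Sigma)\subset C_\nu$, the section of $\mathbb P(F(V_\nu))$ defined by $\ell'$ lies in the closed subscheme $F/P_\nu$, generically and hence everywhere. It defines a $\Gamma$-invariant $P_\nu$-subbundle $F_\sigma$ with $\nu_*F_\sigma=\ell'$. The stabilizer in $\fg$ of the highest weight line is $\Lie P_\nu$, so $\sigma$ is a reduction of $(F,\phi)$. By \eqref{ss},
\[
k\deg W\leq\deg\ell'\leq d\langle\mu,\nu\rangle=dksc .
\]
Thus $W$ has slope at most $dc$, and $F(V_i)$ is semistable.

For the converse we verify \eqref{ss}. Let $\sigma$ be a reduction to $P$ and let $\chi$ be dominant. After conjugation by $N_G(T)$ we may assume that $P\supset B$. Write $\chi=\sum a_i\nu_i$ with integers $a_i\geq0$. The simple coroots of the Levi subgroup of $P$ are orthogonal to $\chi$, and hence to every $\nu_i$ with $a_i>0$. For these $i$ we have $P\subset P_{\nu_i}$, so $(\nu_i)_*F_\sigma$ is a $\phi$-invariant line subbundle of $F(V_i)$. Its degree is at most $d\langle\mu,\nu_i\rangle$. Summing with the coefficients $a_i$ gives \eqref{ss}.
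\end{proof}

\begin{lem}\label{admissible}
Let $(E,\varphi)$ be $R$-semistable of type $\mu$.
\begin{enumerate}
\item If $\varsigma$ is admissible, then $\gr_\varsigma(E,\varphi)$ is $R$-semistable of type $\mu$.
\item The pair is $R$-stable if and only if it has no admissible reduction to a proper parabolic subgroup.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $P=P(\lambda)$. The weights of $\lambda$ filter $V_i$ by $P$-submodules $V_i^{\geq j}$. Admissibility, applied to the characters $\det V_i^{\geq j}$, says that the nonzero Higgs subbundles $F_\sigma(V_i^{\geq j})$ all have the slope of the semistable bundle $F(V_i)$. The associated graded bundle is therefore semistable of this slope. It is the bundle attached to $\gr_\varsigma(E,\varphi)$ and $V_i$, so Theorem \ref{compare} applies.

(2) A proper admissible reduction violates the strict inequalities. Conversely, if the pair is not $R$-stable, then $\delta(\varsigma,\chi)=0$ for some reduction $\varsigma$ to a proper $P$ and some dominant $\chi\neq0$ trivial on $Z(G)$. For each maximal parabolic subgroup $P'\supset P$, the characters of $P'$ trivial on $Z(G)$ are the multiples of one dominant character $\omega_{P'}$. The character $\chi$ is a nonnegative rational combination of the $\omega_{P'}$. All the numbers $\delta(\varsigma,\omega_{P'})$ are at most zero, so one of them vanishes. The extension of $\varsigma$ to that $P'$ is admissible.
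\end{proof}

\section{Moduli Space of Logahoric Higgs Torsors}

\subsection{Main Result}
Let $\mathcal M^{Rss}_H(X,\cG_\bt,\mu)$ be the functor sending $S$ to the set of isomorphism classes of families over $S$ whose members are $R$-semistable of type $\mu$.

\begin{thm}\label{main}
The functor $\mathcal M^{Rss}_H(X,\cG_\bt,\mu)$ is corepresented by a quasi-projective scheme $\fM$. The geometric points of $\fM$ are the $S$-equivalence classes of $R$-semistable logahoric $\cG_\bt$-Higgs torsors of type $\mu$. There is an open subset $\fM^s\subset\fM$ whose geometric points are the isomorphism classes of the $R$-stable ones.
\end{thm}

We start from the corresponding result for vector bundles. Fix an ample line bundle $\cO_Y(1)$.

\begin{thm}[{\cite{Nit}, \cite[I, Theorems 3.8 and 4.7]{Sim}}]\label{NS}
Fix a rank and a degree. For $a\gg0$, every semistable Higgs vector bundle $\cV$ on $Y$ with these invariants has $H^1(\cV(a))=0$; put $p=h^0(\cV(a))$. Families of such bundles, together with a basis of the direct image of $\cV(a)$, are represented by a quasi-projective scheme. This scheme has a quasi-projective good quotient by $\GL_p$.
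\end{thm}

We also use three classical facts about a reductive group $H$.
\begin{enumerate}
\item[(a)] A good quotient by $H$ is categorical, sends closed invariant sets to closed sets, and has exactly one closed orbit in each fiber \cite[Chapter 1, \S2]{GIT}.
\item[(b)] For each point $u$ of such a fiber, there is a one-parameter subgroup $\tau$ of $H$ such that $\lim_{t\to0}\tau(t)u$ exists and lies in the closed orbit (the Hilbert--Mumford criterion, \cite[Theorem 1.4]{Kem}).
\item[(c)] A homogeneous space $H/H'$ is affine if and only if $H'$ is reductive (Matsushima's criterion, \cite{Ric}).
\end{enumerate}

\subsection{Construction of the Moduli Space}

\begin{lem}\label{sections}
Let $Z\to Y\times S$ be affine and of finite type. The functor sending $S'\to S$ to the set of sections of $Z$ over $Y\times S'$ is represented by a scheme affine and of finite type over $S$. In particular, equality of two sections is a closed condition on $S$.
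\end{lem}

\begin{proof}
If $Z$ is a vector bundle $\cV$, then by Serre duality the functor is represented by
\[
\Spec_S\operatorname{Sym}R^1\mathrm{pr}_{S*}(\cV^\vee\otimes K_Y).
\]
In general we may assume that $S$ is affine, so that every coherent sheaf on $Y\times S$ is a quotient of a vector bundle. Generators and relations for $\cO_Z$ then exhibit $Z$ as the preimage of the zero section under a polynomial map between two vector bundles. Passing to sections commutes with this fiber product.
\end{proof}

Let $Q_i$ be the scheme of Theorem \ref{NS} for the rank $\dim V_i$ and the slope $d\langle\mu,\nu_i\rangle$; it is empty if the resulting degree is not an integer. Put $Q=\prod Q_i$ and $H=\prod\GL_{p_i}$, and let $Q\to\fM_0$ be the product of the good quotients.

Let $\cR$ be the functor of families of $R$-semistable pairs $(E,\varphi)$ of type $\mu$, together with bases of the direct images of the bundles $F(V_i)(a)$. By Theorem \ref{compare} there is an $H$-equivariant map $\cR\to Q$.

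\begin{prop}\label{affine}
The functor $\cR$ is represented by a scheme affine and of finite type over $Q$.
\end{prop}

\begin{proof}
Every irreducible $G$-module occurs in a tensor product of the $V_i$, so $G$ is a closed subgroup of $G'=\prod\GL(V_i)$. The universal bundles form a $G'$-Higgs bundle $(F',\phi)$ on $Y\times Q$. By Theorem \ref{compare}, any pair $(E,\varphi)$ that induces a member of this family is $R$-semistable of type $\mu$. A point of $\cR$ over a scheme-valued point of $Q$ is therefore given by the following successive choices:
\begin{enumerate}
\item a reduction $F$ of $F'$ to $G$, that is, a section of $F'/G$, such that $\phi$ maps to zero in $F(\fg'/\fg)\otimes\pi^*L$;
\item an isomorphism $\gamma^*F\to F$ that preserves $\phi$ and whose $d$-fold composite is the identity;
\item a lift of the resulting equivariant Higgs bundle.
\end{enumerate}
The space $G'/G$ is affine by (c). Thus each of the first two steps chooses a section of an affine bundle subject to closed conditions, and Lemma \ref{sections} applies. The third step is finite \'etale by Proposition \ref{corr}(1).
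\end{proof}

The composite $\rho:\cR\to Q\to\fM_0$ is affine, of finite type and $H$-invariant. Define
\[
\fM=\Spec_{\fM_0}\,(\rho_*\cO_\cR)^H .
\]
Over each affine open subset of $\fM_0$, the natural map $q:\cR\to\fM$ is the quotient of an affine scheme by $H$. So $q$ is a good quotient. By Hilbert's theorem $\fM$ is of finite type over $\fM_0$. Being also affine over $\fM_0$, it is quasi-projective.

\subsection{Degenerations}
To identify the points of $\fM$, we describe limits under one-parameter subgroups.

\begin{lem}\label{rees}
Let $(E_t,\varphi_t)$ be a family over $\Aone$ of $R$-semistable pairs of type $\mu$, equivariant for the scaling action of $\Gm$. Let $(\cF,\phi)$ be its image. Then $\Gm$ acts on all fibers of $\cF|_{Y\times0}$ by conjugates of a single $\lambda\in Y(T)$, and the family is the Rees family of an admissible reduction of $(E_1,\varphi_1)$ to $P(\lambda)$.
\end{lem}

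\begin{proof}
For $\lambda\in Y(T)$, let $b\in\Gm$ act on $\cF$ by $e\mapsto(b\cdot e)\lambda(b)^{-1}$. The fixed locus in $\cF|_{Y\times0}$ is smooth over $Y$ \cite[A.8.10]{CGP}. Its image is therefore open, and it consists of the points where the original action on the fiber is conjugate to $\lambda$. These open sets partition $Y$ as the conjugacy class varies, so one of them is all of $Y$. Fix this $\lambda$.

\'Etale locally on $Y$, say over $\Spec C$, there is then a fixed section at $t=0$. It is a homomorphism of graded $C[t]$-algebras from the coordinate ring of $\cF$ to $C[t]/(t)$. Since $\cF$ is smooth over $Y\times\Aone$ and $\Gm$ is linearly reductive, it lifts successively to graded homomorphisms to each $C[t]/(t^j)$. Together these define a graded homomorphism to $C[t]$. So, \'etale locally on $Y$, there are frames $e(t)$ over all of $\Aone$ with
\[
b\cdot e(t)=e(bt)\lambda(b).
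\]

Two such frames differ by a function $g(t)=\lambda(t)g(1)\lambda(t)^{-1}$. In such a frame the Higgs field is $\phi(t)=\mathrm{Ad}(\lambda(t))\phi(1)$. Both are regular at $t=0$, so $g(1)$ takes values in $P(\lambda)$ and $\phi(1)$ in its Lie algebra. Moreover, $\Gamma$ permutes these frames. Hence the frames $e(1)$ define a reduction $\sigma$ to $P(\lambda)$ at $t=1$, and the same formulas identify $(\cF,\phi)$ with the Rees family of $\sigma$.

By Proposition \ref{corr}(2), $\sigma$ comes from a reduction $\varsigma$ of $(E_1,\varphi_1)$. The given family and the Rees family of $\varsigma$ are lifts of $(\cF,\phi)$ that agree at $t=1$. By Proposition \ref{corr}(1) they agree over $\Aone$.

Finally, the member of $(\cF,\phi)$ at $t=0$ is induced from the Levi subgroup. So it has reductions to both $P(\lambda)$ and $P(-\lambda)$, and each assigns the line bundle $\chi_*F_\sigma$ to a character $\chi$ of the Levi subgroup. If $\chi$ is dominant for $P(\lambda)$, then $-\chi$ is dominant for $P(-\lambda)$. Applying \eqref{ss} twice at $t=0$ gives $\delta(\varsigma,\chi)=0$. The dominant characters span all characters over $\QQ$, so $\varsigma$ is admissible.
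\end{proof}

\subsection{Proof of Theorem \ref{main}}
The $H$-orbits in $\cR$ are the isomorphism classes of $R$-semistable pairs of type $\mu$, and the stabilizers are their automorphism groups.

\medskip
\noindent\emph{The moduli property.}
Every family over $S$ is induced, Zariski locally on $S$, by a map to $\cR$ that is unique up to the action of $H$. Natural transformations from $\mathcal M^{Rss}_H(X,\cG_\bt,\mu)$ to a scheme are therefore the same as $H$-invariant morphisms from $\cR$ to that scheme. By (a), the functor is corepresented by $\fM$.

\medskip
\noindent\emph{The points.}
By Lemma \ref{admissible}(1), the Rees family of an admissible reduction defines a morphism $\Aone\to\fM$. It is constant for $t\neq0$, hence constant. Thus $S$-equivalent pairs have the same image in $\fM$.

Conversely, let $u\in\cR$ and choose $\tau$ as in (b). The map $t\mapsto\tau(t)u$ extends to $\Aone$ and pulls the universal family back to a $\Gm$-equivariant family. By Lemma \ref{rees}, the closed orbit in $q^{-1}(q(u))$ represents $\gr_\varsigma u$ for an admissible $\varsigma$. Hence all points of a fiber of $q$ are $S$-equivalent.

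\medskip
\noindent\emph{The stable locus.}
Let $\cR'\subset\cR$ be the closed invariant set of points whose stabilizer has dimension greater than $\dim Z(G)$. By (a), the set $\fM^s=\fM\setminus q(\cR')$ is open. We claim that $u$ is $R$-stable if and only if $q(u)\in\fM^s$.

If $u$ is not $R$-stable, Lemma \ref{admissible}(2) gives an admissible reduction $\varsigma$ to a proper parabolic subgroup, with Levi subgroup $M$. The center of $M$ acts faithfully on $\gr_\varsigma u$ and has dimension greater than $\dim Z(G)$. So $q(u)\in q(\cR')$.

If $u$ is $R$-stable, every admissible $\varsigma$ has $P=G$ and $\gr_\varsigma u\cong u$. By the previous step the orbit of $u$ is closed, so its stabilizer is reductive by (c). Suppose that $q(u)\in q(\cR')$. Then the closed invariant set $\cR'$ contains the closed orbit of this fiber, so $u\in\cR'$. The stabilizer of $u$ thus contains a one-parameter subgroup $\tau$ that does not lie in its central subgroup $Z(G)$. Apply Lemma \ref{rees} to the constant family, with $\Gm$ acting through $\tau$. If the resulting $\lambda$ were central, then $\tau$ would act as $\lambda$ on $F$, and hence on $E$, contrary to the choice of $\tau$. So $u$ has an admissible reduction to $P(\lambda)\neq G$, which contradicts stability. This proves the claim.

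A fiber of $q$ over $\fM^s$ consists of $R$-stable points, and we have seen that their orbits are closed. By (a) the fiber is a single orbit, that is, a single isomorphism class. \qed

\end{document}
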